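\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple,urlcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\def\e{\boldsymbol{e}}
\def\s{\boldsymbol{s}}
\def\x{\boldsymbol{x}}
\def\z{\boldsymbol{z}}

\title{\textbf{Weighted localization of the Caro--Wei bound\\ and its extremal graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abiad, Kumar and Pragada (2026) proved that $\alpha(G)\ge\sum_v 2/(\deg(v)+c(v)+1)$, where $c(v)$ is the order of a largest clique through $v$. The local fractional Reed conjecture of Kelly and Postle (2024) asks for this bound with arbitrary vertex weights. We strengthen the bound by replacing $1/c$ with any positive vector satisfying the clique constraints, and by allowing weights that, on each edge, agree or differ by a factor of at least $4$. The factor $4$ is optimal for this statement. For arbitrary weights, we prove the bound with $c(v)$ replaced by the fractional chromatic number of the closed neighbourhood of $v$. This settles the conjecture for all graphs with perfect neighbourhoods. For all graphs and all weights $w$, we find an independent set of weight at least $\sum_v \beta w_v/(\deg(v)+1+(\beta-1)c(v))$ with $\beta=2^{\log_3 2}>1.548$. Here $\beta=1$ is the weighted Caro--Wei bound, and $\beta=2$ is the full conjecture, which remains open. Finally, we show that a connected graph attaining the bound of Fajtlowicz (1978) has independence number at most two, and thereby characterize the extremal graphs.\\

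\noindent
\textbf{Keywords:} Weighted independence number, Local clique number, Motzkin--Straus inequality, Fractional colouring, Local demands

\noindent
\textbf{MSC2020:} 05C69, 05C72, 05C35
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite simple graph on $n\ge1$ vertices. We write $\alpha(G)$, $\omega(G)$, $\Delta(G)$ and $\chi_f(G)$ for its independence number, clique number, maximum degree and fractional chromatic number, and $A(G)$ for its adjacency matrix. A vertex $v$ has open neighbourhood $N(v)$, closed neighbourhood $N[v]$, degree $\deg(v)$ and \emph{local clique number} $c(v)=\omega(G[N[v]])$.

For $x\in\mathbb{R}^V$ and $X\subseteq V$, put $x(X)=\sum_{v\in X}x_v$. A \emph{weighting} of $G$ is a vector $w\in\mathbb{R}^V$ with positive entries, and
\[\alpha_w(G)=\max\{w(U): U\text{ is an independent set in }G\}.\]

\subsection{Weighted localization of the Caro--Wei bound}

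Two classical lower bounds on the independence number are
\begin{equation}\label{eq:classical}
\alpha(G)\ge\sum_{v\in V}\frac1{\deg(v)+1}
\qquad\text{and}\qquad
\alpha(G)\ge\frac{2n}{\Delta(G)+\omega(G)+1}.
\end{equation}
The first is due to Caro \cite{Caro} and Wei \cite{Wei}, and the second to Fajtlowicz \cite{Faj78,Faj84}. A common strengthening was conjectured by Brause, Randerath, Rautenbach and Schiermeyer \cite{BRRS} and recently proved.

\begin{theorem}[Abiad--Kumar--Pragada \cite{AKP}]\label{thm:AKP}
For any graph $G$,
\[\alpha(G)\ge\sum_{v\in V}\frac{2}{\deg(v)+c(v)+1}.\]
Equality holds if and only if every component of $G$ is regular and attains the Fajtlowicz bound.
\end{theorem}

Both inequalities in \eqref{eq:classical} hold with vertex weights. For the first, this was shown by Sakai, Togasaki and Yamazaki \cite{STY}. For the second, it is the fractional relaxation of Reed's conjecture \cite[Chapter 21]{MR}. Kelly and Postle conjectured that the common strengthening holds with weights too.

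\begin{conjecture}[Local fractional Reed conjecture \cite{KP}]\label{conj:KP}
For any graph $G$ and any weighting $w$,
\begin{equation}\label{eq:KP}
\alpha_w(G)\ge\sum_{v\in V}\frac{2w_v}{\deg(v)+c(v)+1}.
\end{equation}
\end{conjecture}

By linear programming duality, the inequality $\alpha_w(G)\ge\sum_v w_vf(v)$ holds for all $w$ exactly when some random independent set contains each vertex $v$ with probability at least $f(v)$; see \cite{KP}. Conjecture \ref{conj:KP} is thus a statement about fractional colouring with local demands, and so are Theorems \ref{thm:chif} and \ref{thm:beta} below.

Kelly and Postle \cite{KP} verified the conjecture for perfect graphs, and for graphs in which $c(v)\le\deg(v)^{\varepsilon}$ for all $v$, where $\varepsilon>0$ is a small constant. When $\deg(v)+c(v)$ is constant, it follows from McDiarmid's local form of the fractional Reed bound; see \cite{EK}. Local demands of order $\log\deg(v)/\deg(v)$ have been obtained for triangle-free graphs by Martinsson and Steiner \cite{MS}, and for other locally sparse or $K_r$-free graphs in \cite{Davies,DDMNS}. These are stronger than \eqref{eq:KP} at large degrees, but do not cover all degrees. For instance, the bound of \cite{MS} gives $2\ln2-1<2/5$ at degree two.

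Our first result strengthens Theorem \ref{thm:AKP} in two directions. Call a positive vector $q\in\mathbb{R}^V$ \emph{clique-feasible} if $q(K)\le1$ for every clique $K$. Call a weighting $w$ \emph{$\rho$-separated} if $w_u\ge\rho w_v$ for every edge $uv$ with $w_u>w_v$.

\begin{theorem}\label{thm:separated}
For any graph $G$, any clique-feasible vector $q$ and any $4$-separated weighting $w$,
\begin{equation}\label{eq:separated}
\alpha_w(G)\ge\sum_{v\in V}\frac{2w_v}{\deg(v)+1/q_v+1}.
\end{equation}
The number $4$ cannot be replaced by a smaller one.
\end{theorem}

The vector $q_v=1/c(v)$ is clique-feasible, because $c(v)\ge|K|$ whenever $v$ lies in a clique $K$. So the inequality of Theorem \ref{thm:AKP} is the case $w_v=1$, $q_v=1/c(v)$. Other choices of $q$ improve it even without weights; see Remark \ref{rem:better}. We prove Theorem \ref{thm:separated} in Section \ref{sec:separated}, using a Motzkin--Straus type inequality from Section \ref{sec:MS}.

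The sharpness statement shows that \eqref{eq:KP} cannot be deduced from the clique-feasibility of $1/c$ alone. For arbitrary weights we therefore use another method, described in Section \ref{sec:trick}. It gives the conjectured bound with the local fractional chromatic number in place of the local clique number.

\begin{theorem}\label{thm:chif}
For any graph $G$ and any weighting $w$,
\[\alpha_w(G)\ge\sum_{v\in V}\frac{2w_v}{\deg(v)+\chi_f(G[N[v]])+1}.\]
\end{theorem}

\begin{corollary}\label{cor:perfect}
Conjecture \ref{conj:KP} holds for every graph in which all neighbourhoods induce perfect graphs. In particular, it holds for triangle-free graphs, $3$-colourable graphs, quasi-line graphs and graphs of maximum degree at most $4$.
\end{corollary}

The same method gives a bound in terms of $c(v)$ with no hypothesis on $G$ or $w$.

\begin{theorem}\label{thm:beta}
Let $\beta=2^{\log_3 2}=1.548\ldots$. For any graph $G$ and any weighting $w$,
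\begin{equation}\label{eq:beta}
\alpha_w(G)\ge\sum_{v\in V}\frac{\beta w_v}{\deg(v)+1+(\beta-1)c(v)}
\ge\sum_{v\in V}\frac{3w_v}{2\deg(v)+c(v)+2}.
\end{equation}
\end{theorem}

The middle expression in \eqref{eq:beta} is the weighted Caro--Wei bound at $\beta=1$ and the conjectured bound at $\beta=2$. To our knowledge, no constant $\beta>1$ was previously known to be valid for all graphs and weights. The Brooks-type theorem of Kelly and Postle \cite{KP2} gains an additive constant in the denominator, rather than a factor. Theorems \ref{thm:chif} and \ref{thm:beta} are proved in Section \ref{sec:arbitrary}. We do not reach $\beta=2$, so Conjecture \ref{conj:KP} remains open in general.

\subsection{Extremal graphs}

Theorem \ref{thm:AKP} reduces its own equality case to that of the Fajtlowicz bound, which was studied in \cite{Faj84} and is posed as an open problem in \cite{AKP}. A recent theorem of Hou and Wang \cite{HW} states that $\alpha(G)\ge n/\max\{\omega(G),\frac56(\Delta(G)+1)\}$. It rules out equality when $\frac23(\Delta(G)+1)<\omega(G)\le\Delta(G)$.

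Equality does hold for complete graphs. As observed in \cite{AKP}, it also holds for the complement of any triangle-free regular graph whose independence number equals its degree. Many such graphs were constructed by Sidorenko \cite{Sidorenko} and Brandt \cite{Brandt}. In Section \ref{sec:equality} we show that there are no other connected examples.

\begin{theorem}\label{thm:equality}
A connected graph $G$ satisfies $\alpha(G)=2n/(\Delta(G)+\omega(G)+1)$ if and only if one of the following holds:
\begin{enumerate}[$(i)$]
\item $G$ is complete;
\item $\overline G$ is triangle-free and $k$-regular, and $\alpha(\overline G)=k$, for some $k\ge1$.
\end{enumerate}
Consequently, equality holds in Theorem \ref{thm:AKP} if and only if every component is of type $(i)$ or $(ii)$.
\end{theorem}

\section{A Motzkin--Straus type inequality for the weighted independence number}
\label{sec:MS}

The Motzkin--Straus theorem \cite{MoSt} gives $\x^\top(I+A(G))\x\ge1/\alpha(G)$ on the standard simplex. A weighted version is due to Gibbons, Hearn, Pardalos and Ramana \cite{GHPR}. The key step of \cite{AKP} is that adding $\diag(c(v))$ to the matrix doubles the lower bound. We extend that inequality as follows.

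\begin{theorem}\label{thm:MS}
Let $q$ be clique-feasible and let $w$ be a $4$-separated weighting of $G$. Put $s_v=\sqrt{w_v}$ and $M=I+A(G)+\diag(1/q_v)_{v\in V}$. Then every non-negative $\x\in\mathbb{R}^V$ satisfies
\begin{equation}\label{eq:MS}
\x^\top M\x\ge\frac{2(\s^\top\x)^2}{\alpha_w(G)}.
\end{equation}
\end{theorem}

As in \cite{AKP}, we minimize the quadratic form and count private neighbours of an independent set in the support of the minimizer. The new points are that the independent set is built one weight class at a time, and that ties are broken using $q$.

\begin{proof}
Let $\z$ minimize $\x^\top M\x$ on the compact set $\{\x\ge0:\s^\top\x=1\}$. Write $\mu=\z^\top M\z$, and let $T$ be the support of $\z$. By homogeneity, it is enough to prove that $\mu\,\alpha_w(G)\ge2$.

\begin{claim}\label{cl:stationary}
For all $v\in T$, we have $z(N[v])+z_v/q_v=\mu s_v$.
\end{claim}

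\begin{proof}
The left-hand side is $(M\z)_v$. Let $u,v\in T$, and let $\e_u,\e_v$ be the corresponding standard basis vectors. The vector $\z+\varepsilon(\e_u/s_u-\e_v/s_v)$ is feasible for small $\varepsilon$ of either sign. Differentiating the form at $\varepsilon=0$ gives $(M\z)_u/s_u=(M\z)_v/s_v$. As $\s^\top\z=1$, this common value is $\sum_{v\in T}z_v(M\z)_v=\mu$.
\end{proof}

Let $\sigma_1>\dots>\sigma_m$ be the values of $\s$ on $T$. We define sets $T_i$ and $U_i$ for $i=1,\dots,m$ in turn. Let $T_i$ consist of those $v\in T$ with $s_v=\sigma_i$ that have no neighbour in $U_1\cup\dots\cup U_{i-1}$. Among the independent sets of maximum cardinality in $G[T_i]$, let $U_i$ be one that maximizes $\sum_{u\in U_i}z_u/q_u$. The union $U=U_1\cup\dots\cup U_m$ is independent. For $u\in U_i$, put
\[C_u=\{v\in T_i: N[v]\cap U_i=\{u\}\}.\]

\begin{claim}\label{cl:private}
For all $u\in U$, we have $z(C_u)\le z_u/q_u$.
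\end{claim}

\begin{proof}
Let $u\in U_i$. Exchanging $u$ for two non-adjacent vertices of $C_u$ would enlarge $U_i$, so $C_u$ is a clique. Exchanging $u$ for one vertex $v\in C_u$ preserves the cardinality, so $z_v/q_v\le z_u/q_u$. Hence $z(C_u)\le q(C_u)z_u/q_u\le z_u/q_u$.
\end{proof}

\begin{claim}\label{cl:double}
For all $v\in T$,
\[2s_v\le s(N[v]\cap U)+\sum_{u\in U:\,v\in C_u}s_u.\]
\end{claim}

\begin{proof}
Let $s_v=\sigma_i$. If $v\notin T_i$, then $v$ has a neighbour $u\in U$ of larger weight, and $s_u\ge2s_v$ since $w$ is $4$-separated. If $v\in T_i$, then $N[v]$ meets $U_i$ by maximality. Either it does so in at least two vertices, or $v\in C_u$ for some $u\in U_i$. In both cases the right-hand side contains two terms equal to $\sigma_i$.
\end{proof}

Multiply the inequality of Claim \ref{cl:double} by $z_v$ and sum over $v\in T$. With Claims \ref{cl:private} and \ref{cl:stationary}, this gives
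\[2\le\sum_{u\in U}s_u\bigl(z(N[u])+z(C_u)\bigr)\le\sum_{u\in U}\mu s_u^2=\mu\,w(U)\le\mu\,\alpha_w(G).\qedhere\]
\end{proof}

\begin{remark}
The constant $2$ in \eqref{eq:MS} is optimal for every $G$ and every admissible $w$, once $q$ may vary. Let $U$ be an independent set of maximum weight. Take $\x$ equal to $\s$ on $U$ and to $0$ elsewhere, and take $q$ equal to $1-\eta$ on $U$ and to $\eta/n$ elsewhere. As $\eta\to0$, the ratio of the two sides of \eqref{eq:MS} tends to $1$.
\end{remark}

\section{A proof of the strengthened localized Caro--Wei bound}
\label{sec:separated}

\begin{proof}[Proof of Theorem \ref{thm:separated}]
Put $D_v=\deg(v)+1/q_v+1$ and $x_v=s_v/D_v$, and let $\Sigma=\sum_v w_v/D_v$. Then $\s^\top\x=\Sigma$. Bounding $2x_ux_v$ by $x_u^2+x_v^2$ on each edge gives
\[\x^\top M\x\le\sum_{v\in V}D_vx_v^2=\Sigma.\]
Theorem \ref{thm:MS} now yields $\alpha_w(G)\ge2\Sigma$, which is \eqref{eq:separated}.

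For sharpness, it suffices to give a $\rho$-separated counterexample for each $\rho\in[2,4)$. Fix a positive integer $k$ with $2(2k+1)>\rho(k+1)$. By a theorem of Erd\H{o}s \cite{Erdos}, there are triangle-free graphs $H$ of arbitrarily large order $b$ with $h:=\alpha(H)=o(b)$. Let $G$ be the join of $K_{kb}$ and $\overline H$. Give weight $\rho$ to the vertices of $K_{kb}$ and weight $1$ to those of $\overline H$. Since $\alpha(\overline H)\le2$, we have $\alpha_w(G)=\rho$.

Put $\eta=\sqrt{h/b}$, and let $q_v=(1-\eta)/(kb)$ on $K_{kb}$ and $q_v=\eta/h$ on $\overline H$. Cliques of $\overline H$ have at most $h$ vertices, so $q$ is clique-feasible. Every vertex has $\deg(v)+1\le(k+1)b$, and $h/\eta=\eta b$. The right-hand side of \eqref{eq:separated} is therefore at least
\[\frac{2\rho k}{k+1+k/(1-\eta)}+\frac{2}{k+1+\eta}.\]
As $b\to\infty$, this tends to
\[\rho-\frac{\rho}{2k+1}+\frac{2}{k+1}>\rho.\]
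Thus \eqref{eq:separated} fails for large $b$.
\end{proof}

\begin{remark}\label{rem:better}
Theorem \ref{thm:separated} allows us to replace $c(v)$ in Theorem \ref{thm:AKP} by
\[\tilde c(v)=\max_{K\ni v}\ \sum_{u\in K}\frac{c(v)}{c(u)},\]
where $K$ ranges over cliques. Indeed, for $v$ in a clique $K$ we have $1/\tilde c(v)\le c(v)^{-1}/\sum_{u\in K}c(u)^{-1}$, so $1/\tilde c$ is clique-feasible. We always have $\tilde c(v)\le c(v)$, and the inequality is strict if every largest clique through $v$ contains a vertex $u$ with $c(u)>c(v)$.

Optimizing $q$ can gain a constant factor. For the star $K_{1,m}$, Theorem \ref{thm:AKP} gives $m/2+o(1)$. Letting $q$ tend to $1$ on the leaves in Theorem \ref{thm:separated} gives $2m/3$.
\end{remark}

\section{The power-weight trick}
\label{sec:trick}

Suppose that we want to prove $\alpha_w(G)\ge\gamma\sum_v w_v/D_v$ for given positive numbers $\gamma$ and $D_v$. With $y_v=w_v/D_v$, the task is to find an independent set $U$ such that
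\begin{equation}\label{eq:goal}
\gamma\,y(V)\le\sum_{u\in U}y_uD_u.
\end{equation}
We will choose $U$ to maximize $\sum_{u\in U}y_u^p$ for a suitable exponent $p>1$, rather than to maximize $w(U)$.

This device comes from approximation algorithms for independent sets in graphs without large induced stars. Berman \cite{Berman} introduced it with $p=2$, and Berman and Krysta \cite{BK} considered other exponents. Lemma \ref{lem:swap} and Claim \ref{cl:Berman} below are essentially Berman's, and we include their short proofs. Our contribution is to combine them with cliques and fractional colourings of neighbourhoods.

\begin{lemma}\label{lem:swap}
Let $\phi$ be a weighting of $G$, and let $U$ be an independent set maximizing $\phi(U)$. For $v\in V$, put $\delta(v)=\phi(N[v]\cap U)-\phi_v$. Then $\delta(v)\ge0$ for all $v$. Moreover, for every $u\in U$ and every independent set $J\subseteq N[u]$,
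\begin{equation}\label{eq:swap}
\sum_{v\in J}\bigl(\phi_u-\delta(v)\bigr)\le\phi_u.
\end{equation}
\end{lemma}

\begin{proof}
The set $(U\setminus N[v])\cup\{v\}$ is independent, so $\delta(v)\ge0$. If $u\in J$, then $J=\{u\}$ and $\delta(u)=0$, so \eqref{eq:swap} holds.

Otherwise $J\subseteq N(u)$, and hence $J\cap U=\emptyset$. Adding $J$ to $U$ and deleting the neighbours of $J$ does not increase the weight. Since $u$ is adjacent to every vertex of $J$, we get
\[\phi(J)\le\phi_u+\sum_{v\in J}\bigl(\phi(N(v)\cap U)-\phi_u\bigr).\]
This rearranges to \eqref{eq:swap}.
\end{proof}

\section{The local fractional Reed conjecture for arbitrary weights}
\label{sec:arbitrary}

We begin with the exponent $p=2$.

\begin{proof}[Proof of Theorem \ref{thm:chif}]
Put $D_v=\deg(v)+\chi_f(G[N[v]])+1$, $y_v=w_v/D_v$ and $\phi_v=y_v^2$. Take $U$ and $\delta$ as in Lemma \ref{lem:swap}. Each set $N[v]\cap U$ is non-empty, as $\delta(v)\ge0$. Let $\pi(v)$ be one of its vertices with the largest value of $y$. Define
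\[g_v=2y_v-y(N[v]\cap U),\qquad X_u=\{v\in V:\pi(v)=u,\ g_v>0\}\quad(u\in U).\]
Note that $X_u\subseteq N[u]$.

\begin{claim}\label{cl:Berman}
If $u\in U$ and $J\subseteq X_u$ is independent, then $g(J)\le y_u$.
\end{claim}

\begin{proof}
Let $v\in X_u$. The choice of $\pi(v)$ gives $\phi(N[v]\cap U)\le y_u\,y(N[v]\cap U)$, and we also have $y_v^2\ge2y_uy_v-y_u^2$. Subtracting, $\delta(v)\le\phi_u-y_ug_v$. Hence $y_u\,g(J)\le y_u^2$ by \eqref{eq:swap}.
\end{proof}

Fix $u\in U$ and an optimal fractional colouring of $G[N[u]]$. This assigns numbers $\xi_J\ge0$ to the independent sets $J\subseteq N[u]$, so that $\sum_{J\ni v}\xi_J\ge1$ for all $v\in N[u]$ and $\sum_J\xi_J=\chi_f(G[N[u]])$. Since $g$ is positive on $X_u$, Claim \ref{cl:Berman} gives
\[g(X_u)\le\sum_J\xi_J\,g(J\cap X_u)\le y_u\,\chi_f(G[N[u]]).\]
Every vertex $v$ with $g_v>0$ lies in exactly one of the sets $X_u$. Therefore
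\[2y(V)=\sum_{v\in V}y(N[v]\cap U)+g(V)\le\sum_{u\in U}y_u(\deg(u)+1)+\sum_{u\in U}g(X_u)\le\sum_{u\in U}y_uD_u.\]
This is \eqref{eq:goal} with $\gamma=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perfect}]
If $G[N(v)]$ is perfect, then $G[N[v]]$ can be coloured with $c(v)$ colours. So $\chi_f(G[N[v]])=c(v)$, and Theorem \ref{thm:chif} gives \eqref{eq:KP}. In the four listed classes, the neighbourhoods are respectively edgeless, bipartite, complements of bipartite graphs, and of order at most $4$. All such graphs are perfect.
\end{proof}

For general neighbourhoods we lower the exponent, so that a single clique at each vertex of $U$ suffices. From now on, let
\[p=\log_23\qquad\text{and}\qquad\beta=2^{1/p},\]
so that $2^p=3$ and $\beta^p=2$.

\begin{lemma}\label{lem:power}
If $a_1\ge a_2\ge\dots\ge a_k>0$, then
\[a_1^p+2(a_2^p+\dots+a_k^p)\le(a_1+\dots+a_k)^p.\]
\end{lemma}

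\begin{proof}
Since $p>1$, the function $t\mapsto(t+1)^p-t^p$ is increasing on $[1,\infty)$, and it equals $2$ at $t=1$. Thus $(a+b)^p\ge a^p+2b^p$ whenever $a\ge b>0$. Apply this with $a=a_1+\dots+a_{k-1}$ and $b=a_k$, and use induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Put $D_v=\deg(v)+1+(\beta-1)c(v)$, $y_v=w_v/D_v$ and $\phi_v=y_v^p$. Take $U$ and $\delta$ as in Lemma \ref{lem:swap}. For $u\in U$, define
\[C_u=\{v\in N[u]:\delta(v)<\phi_u/2\}.\]
Two non-adjacent vertices of $C_u$ would violate \eqref{eq:swap}. So $C_u$ is a clique in $N[u]$, and $|C_u|\le c(u)$.

\begin{claim}\label{cl:cover}
For all $v\in V$,
\[\beta y_v\le y(N[v]\cap U)+(\beta-1)\sum_{u\in U:\,v\in C_u}y_u.\]
\end{claim}

\begin{proof}
Let $P=\{u\in U:v\in C_u\}$ and $R=(N[v]\cap U)\setminus P$. We first show that
\begin{equation}\label{eq:R}
\phi(R)-\delta(v)\le\tfrac12\,y(R)^p.
\end{equation}
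This is clear if $R$ is empty. Otherwise, let $a_1\ge\dots\ge a_k$ be the values of $y$ on $R$. The definition of $R$ gives $\delta(v)\ge a_1^p/2$, and \eqref{eq:R} follows from Lemma \ref{lem:power}.

Using \eqref{eq:R}, $\beta^p=2$ and $p>1$, we obtain
\[y_v^p=\phi(P)+\phi(R)-\delta(v)\le\sum_{u\in P}y_u^p+\Bigl(\frac{y(R)}{\beta}\Bigr)^p\le\Bigl(y(P)+\frac{y(R)}{\beta}\Bigr)^p.\]
Hence $\beta y_v\le\beta y(P)+y(R)$, which is the claim.
\end{proof}

Summing over all vertices,
\[\beta\,y(V)\le\sum_{u\in U}y_u\bigl(\deg(u)+1+(\beta-1)|C_u|\bigr)\le\sum_{u\in U}y_uD_u.\]
This is \eqref{eq:goal} with $\gamma=\beta$, so the first inequality in \eqref{eq:beta} holds. For the second, note that $c(v)\le\deg(v)+1$ and $\beta>3/2$, whence
\[\frac{D_v}{\beta}=c(v)+\frac{\deg(v)+1-c(v)}{\beta}\le\frac{2\deg(v)+c(v)+2}{3}.\qedhere\]
\end{proof}

\begin{remark}
With a general exponent $p$, inequality \eqref{eq:R} must hold with $\beta^{-p}$ in place of $\frac12$. The case $|R|=1$ then requires $\beta\le2^{1/p}$. The case of two equal values requires $\beta\le2(2/3)^{1/p}$. These limits coincide at $p=\log_23$, which explains the constant.
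\end{remark}

\section{Equality in the Fajtlowicz bound}
\label{sec:equality}

In this section we write $\alpha$, $\omega$ and $\Delta$ for the parameters of $G$. The opening count is the standard proof of the Fajtlowicz bound, and exchanges like those in Claim \ref{cl:basic} also appear in the equality analysis of \cite{AKP}.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Complete graphs attain the bound. In case $(ii)$ we have $\alpha=2$, $\omega=k$ and $\Delta=n-1-k$, so the bound is attained as well.

Conversely, let $G$ be connected with $\alpha(\Delta+\omega+1)=2n$. Let $U=\{u_1,\dots,u_\alpha\}$ be any maximum independent set. Each set
\[C_i=\{v\in V:N[v]\cap U=\{u_i\}\}\]
is a clique, since otherwise $U$ could be enlarged. We call it the \emph{private clique} of $u_i$. Every closed neighbourhood meets $U$, so
\[(\Delta+1)\alpha\ge\sum_{v\in V}|N[v]\cap U|\ge2n-\sum_{i=1}^{\alpha}|C_i|\ge2n-\omega\alpha.\]
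Equality holds throughout. Thus \emph{every} maximum independent set has the following properties:
\begin{enumerate}[(P1)]
\item its vertices have degree $\Delta$;
\item no vertex of $G$ has three neighbours in it;
\item all its private cliques have order $\omega$.
\end{enumerate}
Now fix $U$. For $i\ne j$, let $Z_{ij}=Z_{ji}$ be the set of vertices adjacent to both $u_i$ and $u_j$. By (P2), the sets $C_i$ and $Z_{ij}$ partition $V$. For $z\in Z_{ij}$, put $R_i(z)=C_i\setminus N(z)$. Below, different letters among $i,j,k,\ell$ denote different indices.

\begin{claim}\label{cl:basic}
The following statements hold.
\begin{enumerate}[$(a)$]
\item There is no edge between $Z_{ij}$ and $C_k$.
\item For $z\in Z_{ij}$, the sets $R_i(z)$ and $R_j(z)$ are non-empty and complete to each other.
\item For $a\in C_i$, the set $Z_{ij}\setminus N(a)$ is a clique of order $|C_j\cap N(a)|$.
\item If $a_j\in C_j$ is adjacent to $a_i\in C_i$ and to $a_k\in C_k$, then $a_i$ is adjacent to $a_k$.
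\end{enumerate}
\end{claim}

\begin{proof}
$(a)$ Suppose that $z\in Z_{ij}$ is adjacent to $a\in C_k$. Replacing $u_k$ by $a$ gives a maximum independent set containing three neighbours of $z$, contrary to (P2).

$(b)$ The sets are non-empty by (P3), as there is no clique of order $\omega+1$. If $a_i\in R_i(z)$ and $a_j\in R_j(z)$ were non-adjacent, then replacing $u_i,u_j$ by $a_i,a_j,z$ would enlarge $U$.

$(c)$ After $u_i$ is replaced by $a$, the private clique of $u_j$ is $(C_j\cup Z_{ij})\setminus N(a)$. By (P3), it has the same order as $C_j$.

$(d)$ Note that $a_j\ne u_j$, since $u_j$ has no neighbour in $C_i$. If $a_i$ and $a_k$ were non-adjacent, we could replace $u_i,u_k$ by $a_i,a_k$. The new set would contain the three neighbours $a_i,u_j,a_k$ of $a_j$, contrary to (P2).
\end{proof}

A vertex of $C_i$ can replace $u_i$ in $U$. A vertex $z\in Z_{ij}$, together with any vertex of $R_i(z)$, can replace $u_i$ and $u_j$. So every vertex lies in a maximum independent set, and $G$ is regular by (P1).

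If $\alpha=1$, then $G$ is complete. If $\alpha=2$, then $n=\Delta+\omega+1$, so $\overline G$ is triangle-free and $\omega$-regular with independence number $\omega$. This is case $(ii)$. We assume from now on that $\alpha\ge3$, and derive a contradiction.

\begin{claim}\label{cl:path}
There are $i,j,k$ such that $Z_{ij}$ and $Z_{jk}$ are both non-empty.
\end{claim}

\begin{proof}
Suppose not. Some $Z_{ij}$ is non-empty, for otherwise Claim \ref{cl:basic}$(c)$ would show that the cliques $C_i$ are the components of $G$. The set $Y=C_i\cup C_j\cup Z_{ij}$ is a proper subset of $V$, as $\alpha\ge3$. So there is an edge $vv'$ with $v\in Y$ and $v'\notin Y$.

By assumption, $Z_{ik}=Z_{jk}=\emptyset$ for all $k\notin\{i,j\}$. Hence $v'$ lies in some $C_k$ or $Z_{k\ell}$ with $k,\ell\notin\{i,j\}$. Parts $(a)$ and $(c)$ of Claim \ref{cl:basic} leave only the case $v\in Z_{ij}$ and $v'\in Z_{k\ell}$. Replace $u_i,u_j$ by $v$ and a vertex of $R_i(v)$. The new set contains the three neighbours $v,u_k,u_\ell$ of $v'$, contrary to (P2).
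\end{proof}

\begin{claim}\label{cl:pair}
Let $z\in Z_{ij}$ and $z'\in Z_{jk}$. The sets $R_j(z)$ and $R_j(z')$ are equal if $z$ and $z'$ are adjacent, and disjoint otherwise. In both cases, $R_i(z)$ is complete to $R_k(z')$.
\end{claim}

\begin{proof}
Let $a_i\in R_i(z)$ and $a_k\in R_k(z')$.

Suppose first that $z$ and $z'$ are adjacent, and let $a\in R_j(z)$. Replace $u_i,u_j$ by $z,a$. The vertex $z'$ has the neighbours $z$ and $u_k$ in the new set, so $a\in R_j(z')$ by (P2). By symmetry, $R_j(z)=R_j(z')$. Now $a$ is adjacent to $a_i$ and $a_k$ by Claim \ref{cl:basic}$(b)$, so $a_i$ is adjacent to $a_k$ by Claim \ref{cl:basic}$(d)$.

Suppose next that $z$ and $z'$ are non-adjacent. If some $a$ lay in $R_j(z)\cap R_j(z')$, we could replace $u_i,u_j,u_k$ by $z,a,z'$. All three of these are neighbours of $u_j$, contrary to (P2). If $a_i$ and $a_k$ were non-adjacent, then $\{a_i,z,z',a_k\}$ would be independent by Claim \ref{cl:basic}$(a)$. Exchanging $u_i,u_j,u_k$ for these four vertices would enlarge $U$.
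\end{proof}

By Claim \ref{cl:path}, we may assume that there are $z\in Z_{12}$ and $z'\in Z_{23}$. Choose $a_1\in R_1(z)$, $a_2\in R_2(z)$ and $a_3\in R_3(z')$. Claims \ref{cl:basic}$(b)$ and \ref{cl:pair} show that $a_1$ is adjacent to $a_2$ and $a_3$. By Claim \ref{cl:basic}$(d)$, the three vertices form a triangle. We use only this triangle from here on.

By Claim \ref{cl:basic}$(d)$ again, $a_2$ and $a_3$ have the same neighbours in $C_1$. Let $B_1$ be the set of these neighbours, and define $B_2\subseteq C_2$ and $B_3\subseteq C_3$ in the same way. Each $B_i$ contains $a_i$. After permuting the indices, we may assume that $B_2$ is a smallest of the three sets.

By Claim \ref{cl:basic}$(c)$, the sets
\[Y_1=Z_{12}\setminus N(a_2)\qquad\text{and}\qquad Y_3=Z_{23}\setminus N(a_2)\]
are cliques of orders $|B_1|$ and $|B_3|$. For $v\in Y_1$ and $v'\in Y_3$, both $R_2(v)$ and $R_2(v')$ contain $a_2$. So Claim \ref{cl:pair} shows that $v$ and $v'$ are adjacent and that $R_2(v)=R_2(v')$. It follows that $R_2(v)$ is the same set $R$ for all $v\in Y_1\cup Y_3$, and that $(C_2\setminus R)\cup Y_1\cup Y_3$ is a clique. Since $|C_2|=\omega$, we conclude that
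\begin{equation}\label{eq:large}
|R|\ge|B_1|+|B_3|>|B_2|.
\end{equation}

Finally, take $v\in Y_1$ and $a\in R_1(v)$. By Claim \ref{cl:basic}$(b)$, the vertex $a$ is adjacent to all of $R$, including $a_2$. Thus $a\in B_1$, and so $a$ is adjacent to $a_3$. Claim \ref{cl:basic}$(d)$ now shows that every vertex of $R$ is adjacent to $a_3$. Hence $R\subseteq B_2$, contradicting \eqref{eq:large}.

This proves the characterization. The last assertion of the theorem follows from the equality case of Theorem \ref{thm:AKP}, since graphs of types $(i)$ and $(ii)$ are regular.
\end{proof}

\section{Open problems}

We have proved Conjecture \ref{conj:KP} for $4$-separated weights and for graphs with perfect neighbourhoods. In general, we have proved it only with $2^{\log_32}$ in place of $2$. Two small cases that our results do not cover are the following.

\begin{problem}
Does \eqref{eq:KP} hold
\begin{enumerate}[$(i)$]
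\item for all graphs, when every weight is $1$ or $2$?
\item for all $K_4$-free graphs, with arbitrary weights?
\end{enumerate}
\end{problem}

In case $(i)$ there is no room to spare. Take the graphs of Section \ref{sec:separated} with $\rho=2$ and any fixed $k$. Then $\alpha_w(G)=2$, while the right-hand side of \eqref{eq:KP} is at least $(4k+2)b/((2k+1)b+h)$, which tends to $2$.

Short of the full conjecture, it would be interesting to improve the constant in Theorem \ref{thm:beta}. Its proof uses only exchanges that insert at most two vertices, so larger exchanges may help.

\end{document}
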